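\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Macro tree transducers of bounded width]{Deciding equivalence of macro tree transducers\\ of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macro tree transducers are recursive programs on trees with accumulating parameters.
Engelfriet asked in 1980 whether their equivalence is decidable, and the main obstacle is the copying of parameters.
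In this paper, we answer the question positively for transducers whose outputs have a given \emph{width}, that is, can be built using a given number of registers.
There is no restriction on the number of parameters, on copying, or on the nesting of calls.
In particular, equivalence is decidable for all structurally recursive programs which update finitely many tree-valued global registers.
The algorithm looks for a regular derivation in an inference system of polynomial equations.
Its correctness rests on a separation theorem: trees of bounded width are distinguished by a linear evaluation in matrices of bounded size.
It follows also that every finitely generated monoid of first-order substitutions is linear.
The problem for transducers of unbounded width is left open.
\end{abstract}

\maketitle

\section{Introduction}

A macro tree transducer consumes an input tree by structural recursion and builds an output tree with the help of accumulating parameters \cite{EV85}.
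Whether one can decide if two deterministic transducers of this kind compute the same function is a long-standing question \cite{Eng80,Man15}.
The strongest published answer known to us is by Seidl, Maneth and Kemper \cite{SMK18}.
They decide equivalence of top-down tree-to-\emph{string} transducers, hence of macro tree transducers whose outputs can be printed by such a device, for instance those which never copy a parameter.

Copying goes beyond this approach even for very simple programs.
Consider two procedures acting on global registers $x$ and $y$:
\[
\begin{array}{l@{\qquad}l}
p(0)\to (x,y):=(f(x,y),\,x) & p(s(z))\to p(z);\,q(z)\\[.5ex]
q(0)\to (x,y):=(f(x,y),\,f(y,x)) & q(s(z))\to q(z);\,p(z)
\end{array}
\]
On input $s^n(0)$, they execute $2^n$ assignments and build a tree whose size is doubly exponential in $n$.
No top-down transducer can print it.
Nor is it enough to compare the executed assignments, because different sequences may have the same effect, as do
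\[ x:=g(x);\ y:=f(x,y) \qquad\text{and}\qquad y:=f(g(x),y);\ x:=g(x). \]
Worse, one program may share a subtree that the other builds many times, at unrelated moments.

We phrase our algorithm using Dagnino's account of \emph{regular coinduction} \cite{Dag21}.
A judgement has a regular derivation exactly when it belongs to a finite set of judgements which justify one another, and such a set can be searched for.
To decide equivalence in this way, we need judgements for which a finite set always suffices.
Polynomial equations in finitely many unknowns have this property, as exploited in \cite{SMK18}.
The missing piece is a faithful description of a term with repeated parameters by a bounded number of field elements, in which substitution is a polynomial operation.
We provide one for terms of bounded width.

More precisely, we prove the following results.
\begin{itemize}
\item A \emph{separation theorem} (Theorem~\ref{thm:sep}). A tree determines a noncommutative polynomial, a weighted sum of its paths. From $k$ one can compute a size $d$ such that generic $d\times d$ matrices distinguish the polynomials of any two trees of width at most $k$.
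\item \emph{Decidability of equivalence} for macro tree transducers of given width (Theorem~\ref{thm:main}), in particular for all programs with global registers like the one above. Strings are trees of width one, so this extends the main theorem of \cite{SMK18}.
\item \emph{Linearity} of finitely generated monoids of substitutions (Corollary~\ref{cor:linear}).
\end{itemize}
We do not settle Engelfriet's question without the bound on width. Example~\ref{ex:limit} shows where the method stops.

Section~\ref{sect:trans} defines transducers and width.
Section~\ref{sect:reg} derives decidability and linearity from the separation theorem, whose proof takes the next three sections.
Section~\ref{sect:rank} studies ranks at generic matrices, Section~\ref{sect:stream} introduces classes of polynomials whose ranks are attained at a bounded size, and Section~\ref{sect:trees} shows that the first difference between two trees of bounded width lies in such a class.
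Sections~\ref{sect:related} and~\ref{sect:conclu} discuss related and future work.

\subsubsection*{Notations}
Trees are finite, and $|t|$ is the number of nodes of $t$.
We fix a finite output signature $\Sigma$ with arities at most $m$, where $m\ge2$.
We let $R=\Q\ang{a_1,\dots,a_m}$ be the ring of polynomials in noncommuting \emph{letters} $a_1,\dots,a_m$, ranged over by $a$.
For a word $u$, the linear map $\partial_u$ sends the word $uw$ to $w$, and words not starting with $u$ to $0$. It acts on vectors entry by entry.
The zero polynomial is homogeneous of every degree.
Vectors are rows, linear maps are written on the right, and a matrix is identified with the finite family of its rows.

\section{Transducers and width}\label{sect:trans}

Assume a finite input signature $\Gamma$ and a complete deterministic bottom-up automaton on $\Gamma$, called the \emph{look-ahead}.
A (total, deterministic) \emph{macro tree transducer} has finitely many states, each with a number of parameters, and an initial state with no parameters.
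For each state $q$, symbol $\gamma\in\Gamma$, and tuple of look-ahead states for the arguments of $\gamma$, it has one rule
\[ q(\gamma(x_1,\dots,x_n),y_1,\dots,y_r)\to\xi, \]
where $\xi$ is built from $y_1,\dots,y_r$, symbols of $\Sigma$, and calls $q'(x_i,\xi_1,\dots,\xi_{r'})$.
By induction on the input $t$, each state $q$ yields a term $q(t)$ over $\Sigma$ and its parameters, calls being evaluated by substitution.
The \emph{output} on $t$ is the term yielded by the initial state.

A \emph{term graph} is a finite acyclic graph labelled in $\Sigma$, where each node has an ordered list of successors of length the arity of its label. Each node unfolds to a tree.

\begin{defi}[Width]
A finite acyclic graph has \emph{width} at most $k$ if its nodes can be linearly ordered so that all edges go forward and, for each initial segment $I$, at most $k$ nodes outside $I$ have a predecessor in $I$.
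A tree has width at most $k$ if it is the unfolding of a node in a term graph of width at most $k$.
A transducer has width at most $k$ if all its outputs do.
\end{defi}

Reading the order backwards gives a way to build the tree keeping only $k$ intermediate results at a time.
Induced subgraphs and disjoint unions of graphs of width at most $k$ have width at most $k$.
The main result is the following.

\begin{thm}\label{thm:main}
Given $k$, two macro tree transducers of width at most $k$, and a regular set $L$ of input trees, it is decidable whether the transducers have the same output on every tree in $L$.
\end{thm}

We now describe a syntactic class for which $k$ can be read off the rules.
A \emph{register transducer} has registers $y_1,\dots,y_r$, initially holding given trees, and finitely many procedures, one of which is the main one.
For each procedure $q$ and $\gamma\in\Gamma$, the body of $q(\gamma(x_1,\dots,x_n))$ is a sequence of calls $q'(x_i)$ and of simultaneous assignments $(y_1,\dots,y_r):=(\xi_1,\dots,\xi_r)$.
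Here the $\xi_i$ are arbitrary terms over $\Sigma$ and the registers, so an assignment is a substitution.
The output is the final content of $y_1$.

\begin{prop}\label{prop:width}
Let $\theta_1,\dots,\theta_N$ be substitutions on $y_1,\dots,y_r$, each containing at most $b$ occurrences of symbols of $\Sigma$. Then $y_i\theta_1\cdots\theta_N$, with variables regarded as constants, has width at most $r+b$.
\end{prop}
\begin{proof}
Take one node for each occurrence of a symbol in $\theta_1$, parents first, then in $\theta_2$, and so on, and finally one node for each variable.
An argument $y$ of a symbol in $\theta_l$ becomes an edge to the node representing $y\theta_{l+1}\cdots\theta_N$.
If an initial segment ends in $\theta_l$, an edge leaving it goes either to a node of $\theta_l$ or to one of the at most $r$ nodes representing the terms $y\theta_{l+1}\cdots\theta_N$.
If it ends among the variables, fewer than $r$ nodes remain.
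\end{proof}

\begin{cor}
Equivalence of register transducers is decidable.
\end{cor}
\begin{proof}
For each procedure $q$ and register $y_i$, introduce a state with $r$ parameters, yielding the content of $y_i$ after $q$ in terms of the contents before $q$.
Its rules are obtained by symbolically executing the bodies of $q$.
The initial state copies the rules of the main procedure for $y_1$, with the initial contents in place of the parameters.
This is a macro tree transducer, and Proposition~\ref{prop:width} bounds its width, counting the initialisation as an assignment. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\section{Linear evaluation and regular derivations}\label{sect:reg}

Fix a bijection $\iota\colon\Sigma\to\{0,\dots,|\Sigma|-1\}$. For a tree $t=g(t_1,\dots,t_r)$, we set
\[ \psi(t)=|\Sigma|\cdot|t|+\iota(g), \qquad S_t=\psi(t)+\sum_{i=1}^r a_iS_{t_i}\in R. \]
The number $\psi(t)$ is positive and determines both the size and the root label of $t$. Hence $S_t$ determines $t$.

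Let $\mathbf A=(\mathbf A_1,\dots,\mathbf A_m)$ be \emph{generic} $d\times d$ matrices, that is, their entries are distinct commuting indeterminates. Let $\F$ be the field of rational functions over $\Q$ in these entries. We define
\[ \val_d(t)=(|t|,\,S_t(\mathbf A))\in\F^{1+d^2}. \]
Each symbol of $\Sigma$ acts on such values by an affine map.
Therefore, a term with $r$ parameters denotes an affine map $(\F^{1+d^2})^r\to\F^{1+d^2}$, however often the parameters occur, and substitution corresponds to composition.

\begin{thm}[Separation]\label{thm:sep}
From $\Sigma$ and $k$ one can compute $d$ such that $\val_d$ is injective on trees of width at most $k$.
\end{thm}

We postpone the proof, and show first how to decide equality of values.
Recall that a finitary \emph{inference system} is a set of rules, each with a finite set of premises and a conclusion.
A set $E$ of judgements is \emph{consistent} if each of its elements is the conclusion of a rule with premises in $E$.
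A proof tree, possibly infinite, is \emph{regular} if it has finitely many distinct subtrees.
By \cite[Section~4]{Dag21}, the judgements with a regular proof tree are exactly the members of finite consistent sets.

Fix two transducers, a regular set $L$ and a size $d$.
By a product construction, we may assume a common look-ahead which also recognises $L$.
For an input $t$, let $\kappa(t)\in\F^N$ list the coefficients of the affine maps denoted by the terms $q(t)$, for all states $q$ of both transducers.
Composition of affine maps is polynomial in their coefficients.
So, for each look-ahead transition $\tau\colon\gamma(b_1,\dots,b_n)\to b$, we can compute a polynomial map $\varphi_\tau$ such that
\[ \kappa(\gamma(t_1,\dots,t_n))=\varphi_\tau(\kappa(t_1),\dots,\kappa(t_n)) \]
whenever each $t_i$ has look-ahead state $b_i$.

A \emph{judgement} is a pair $(b,P)$ with $b$ a look-ahead state and $P\in\F[z_1,\dots,z_N]$.
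It is \emph{valid} if $P(\kappa(t))=0$ for all inputs $t$ with state $b$.
There is a rule with finite set of premises $E$ and conclusion $(b,P)$ when, for each transition $\tau\colon\gamma(b_1,\dots,b_n)\to b$,
\[ P(\varphi_\tau(z^1,\dots,z^n))\ \text{ lies in the ideal generated by }\ \{P'(z^i)\mid 1\le i\le n,\ (b_i,P')\in E\}. \]
Here $z^1,\dots,z^n$ are disjoint tuples of variables.
The next proposition is the invariant argument of \cite{SMK18}, stated as a completeness result for regular coinduction.

\begin{prop}\label{prop:reg}
A judgement is valid iff it has a regular proof tree. Validity is decidable.
\end{prop}
\begin{proof}
All the judgements in a consistent set are valid, by simultaneous induction on the input.

Conversely, let $K_b$ be the set of all $\kappa(t)$ for $t$ with state $b$, and let $I_b$ be the ideal of polynomials vanishing on $K_b$.
By Hilbert's basis theorem, any valid judgement belongs to a finite set $E$ of valid judgements which contains generators of every $I_b$.
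Let $(b,P)\in E$ and let $\tau$ be as above. Then $P\circ\varphi_\tau$ vanishes on $K_{b_1}\times\dots\times K_{b_n}$.
The quotient of $\F[z^1,\dots,z^n]$ by the ideal in the rule is $\bigotimes_i\F[z^i]/I_{b_i}$.
This is a tensor product of spaces of functions on the sets $K_{b_i}$, so it embeds in the space of functions on their product.
Thus $P\circ\varphi_\tau$ lies in that ideal, and $E$ is consistent.

Ideal membership over $\F$ is decidable, so we can enumerate the finite consistent sets. In parallel, we enumerate inputs looking for a counterexample. Exactly one of the two searches succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d$ from Theorem~\ref{thm:sep}. The two outputs on $t$ are equal iff their values are.
These values are among the coordinates of $\kappa(t)$, as initial states have no parameters.
Hence equivalence on $L$ amounts to the validity of finitely many judgements $(b,z_i-z_j)$ with $b$ accepting, and Proposition~\ref{prop:reg} applies.
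\end{proof}

\begin{cor}\label{cor:linear}
Every finitely generated monoid of substitutions on a finite set of variables embeds effectively in a monoid of square matrices over a field of characteristic zero.
\end{cor}
\begin{proof}
Regard the $r$ variables also as constants, and choose $d$ by Proposition~\ref{prop:width} and Theorem~\ref{thm:sep}.
Mapping a substitution to the affine endomap of $(\F^{1+d^2})^r$ it denotes is a monoid homomorphism.
Applying the image of $\theta$ to the values of the variables gives the values $\val_d(y_i\theta)$, which determine $\theta$.
Finally, affine maps are matrices in one more dimension.
\end{proof}

\begin{exa}\label{ex:limit}
No size $d$ separates all trees.
Let $w_i=a_1^ia_2$ for $1\le i\le 2d$.
The words $w_{\pi(1)}\cdots w_{\pi(2d)}$, for $\pi$ a permutation, are distinct and have the same length, so they address leaves of a complete binary tree.
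Obtain $t$ by marking with a special constant the leaves with $\pi$ even, and $t'$ by marking those with $\pi$ odd.
Then $S_t-S_{t'}$ is a multiple of $\sum_\pi\operatorname{sgn}(\pi)\,w_{\pi(1)}\cdots w_{\pi(2d)}$, which vanishes on $d\times d$ matrices by the Amitsur--Levitzki theorem \cite{AL50}.
\end{exa}

\section{Ranks at generic matrices}\label{sect:rank}

We use the following theorem of Amitsur \cite{Ami55,Row80}: the $\Q$-algebra generated by the generic $d\times d$ matrices is contained in a division subring of the ring of $d\times d$ matrices over $\F$.
We write $D_n$ for this division ring when $d=2^n$, and call $n$ the \emph{precision}.
For a matrix $M$ over $R$, let $\Sp_nM$ be the left $D_n$-span of the rows of $M(\mathbf A)$, and let $\rk_nM$ be its dimension.

By Gaussian elimination over $D_n$, the block matrix $M(\mathbf A)$ has rank $2^n\rk_nM$ over $\F$.
This is also the largest rank of $M(A)$ for tuples $A$ of rational $2^n\times2^n$ matrices, and it is attained on a nonempty Zariski-open set of tuples.
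Block-diagonal tuples show that $\rk_nM\le\rk_{n+1}M$.
We set
\[ \rk M=\max_n\rk_nM, \]
so that $\rk M=\rk_nM$ for all large $n$.
A nonzero polynomial has $\rk$ equal to $1$, as it acts nontrivially on the quotient of $R$ by all sufficiently long words.

We say that $M$ has \emph{homogeneous columns} if, in each column, all entries are homogeneous of the same degree.
We denote by $\partial M$ the matrix with rows $\partial_av$, for $v$ a row of $M$ and $a$ a letter.
The next lemma says that, if the rank is the same at two consecutive precisions, then we can either remove first letters or discard an independent row.

\begin{lem}\label{lem:peel}
Let $M$ have $N$ rows and homogeneous columns of positive degrees, and assume $\rk_nM=\rk_{n+1}M=s$. Then one of the following holds:
\begin{enumerate}
\item $\rk_n\partial M\le s$;
\item $\rk_n(HM)=s-1$ for a rational matrix $H$ of rank $N-1$ with at most two nonzero entries in each row.
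\end{enumerate}
\end{lem}
\begin{proof}
Let $d=2^n$, and call a tuple $A$ of rational $d\times d$ matrices \emph{good} if $M(A)$ has rank $ds$.
Take good $A$ and $B$ and any tuple $C$.
Evaluating each letter $a$ at $\left(\begin{smallmatrix}A_a&C_a\\0&B_a\end{smallmatrix}\right)$ gives, after permuting rows and columns,
\[ \begin{pmatrix}M(A)&J(A,C,B)\\0&M(B)\end{pmatrix}, \]
where a word $w$ contributes $\sum_{w=uau'}u(A)\,C_a\,u'(B)$ to $J$.
This matrix has rank at most $2ds$, which is the sum of the ranks of its diagonal blocks.
Hence $zJ(A,C,B)y=0$ whenever $zM(A)=0$ and $M(B)y=0$.

Replacing $A$ by $\alpha A$, for a rational $\alpha\ne0$, only rescales the columns of $M(A)$.
So $\alpha A$ is good and gives the same left kernel.
Thus the polynomial $zJ(\alpha A,C,B)y$ in $\alpha$ vanishes identically.
Write $z=(z_1,\dots,z_N)$ with $z_i\in\Q^d$, and let $M_i$ be the rows of $M$. At $\alpha=0$ we get
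\[ \sum_a\sum_i z_i\,C_a\,(\partial_aM_i)(B)\,y=0. \]
Choose one $C_a$ to be a matrix unit and the others to be zero.
Then, for each coordinate $j$, the vector $\pi=(z_{1j},\dots,z_{Nj})$ satisfies $\sum_i\pi_i(\partial_aM_i)(B)y=0$.
Let $P\subseteq\Q^N$ be the span of all these vectors $\pi$, as $A$, $z$ and $j$ vary.

If $P=\Q^N$, the right kernel of $M(B)$ is contained in that of $(\partial M)(B)$ for all good $B$, which gives (1).
Otherwise, $P$ lies in a hyperplane.
Any hyperplane has a basis of vectors with at most two nonzero entries; take these as the rows of $H$.
For all good $A$, the row space of $H\otimes I_d$ has dimension $(N-1)d$ and contains the left kernel of $M(A)$, which has dimension $(N-s)d$.
So $(HM)(A)$ has rank $(s-1)d$, which gives (2).
\end{proof}

Each use of the lemma costs one unit of precision, while the polynomials of interest have unbounded degree.
We now identify a situation where boundedly many uses are enough.

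\section{Streamed polynomials}\label{sect:stream}

A \emph{graded module} is a free left $R$-module with a fixed finite basis of \emph{generators}, each having an integer degree.
Its \emph{dimension} is the number of generators, and it is \emph{below $e$} if they all have degree at most $e$.
A vector is homogeneous of degree $e$ if its entry at each generator $g$ is homogeneous of degree $e-\deg g$, hence zero if $\deg g>e$.
A \emph{graded map} is an $R$-linear map preserving degrees.
We regard $R$ as a graded module with one generator, of degree $0$.

A word $u$ is \emph{clear} in a vector $v$ if, for each proper prefix $u'$ of $u$, all entries of $\partial_{u'}v$ have zero constant term.
A vector $w$ with zero constant terms equals $\sum_aa\,\partial_aw$.
Hence, by induction on $u$, for every $R$-linear map $T$,
\begin{equation}\label{eq:clear}
\text{if $u$ is clear in $v$, then $u$ is clear in $vT$ and }\partial_u(vT)=(\partial_uv)T.
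\end{equation}
If $v$ has degree $\ell$ and its module is below $e$, all words of length at most $\ell-e$ are clear in $v$.

\begin{defi}[Streams]
A \emph{stream} for a homogeneous polynomial $\delta$ of degree $\ell$ consists of graded modules and graded maps
\[ F_\ell\to F_{\ell-1}\to\dots\to F_0=R, \]
with $F_e$ below $e$, and vectors $v_e\in F_e$ of degree $\ell$, each mapped to the next, with $v_0=\delta$.
Its \emph{buffers} are the entries of the vectors $\partial_uv_e$ with $|u|=\ell-e$.

For $c\ge1$, we set $\Str(0,c)=\Q$. We let $\Str(j+1,c)$ be the set of homogeneous polynomials having a stream with modules of dimension at most $c$ and buffers in $\Str(j,c)$.
\end{defi}

Intuitively, what remains of $\delta$ after reading a word is a combination of $c$ generators, with coefficients that are simpler than $\delta$.

\begin{lem}\label{lem:closure}
The sets $\Str(j,c)$ increase with $j$ and $c$, and are closed under rational multiples and under each $\partial_u$. Moreover:
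\begin{enumerate}
\item if $\delta\in\Str(j,c)$ and $\delta'\in\Str(j,c')$ have the same degree, then $\delta+\delta'\in\Str(j,c+c')$;
\item if $j\ge1$ and $\delta\in\Str(j,c)$, then $\delta a\in\Str(j,c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Constants have a trivial stream, and monotonicity and closure under multiples follow by induction on $j$.
By \eqref{eq:clear}, the vectors $\partial_av_e$ with $e<\ell$ form a stream for $\partial_a\delta$.
For (1), take the direct sum of the two streams in positions $e\ge1$ and add the last two maps; the buffers in position $0$ are constants.
For (2), raise all degrees and positions by one and append the map sending the last generator to $a$.
\end{proof}

The goal of this section is the following theorem.

\begin{thm}\label{thm:exact}
From $j$ and $c$ one can compute a precision $\nu(j,c)$ such that $\rk_{\nu(j,c)}M=\rk M$ for every matrix $M$ with at most $c$ columns, all homogeneous, and entries in $\Str(j,c)$.
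\end{thm}

The proof is by induction on $j$. The case $j=0$ is trivial, so we fix $j$ and assume the theorem for it.

A \emph{flow} on an interval of integers $e\ge i\ge h$ consists of graded modules $F_i$ below $i$, graded maps $F_i\to F_{i-1}$ with composites $X_{i,l}\colon F_i\to F_l$, and matrices $U_i$ whose rows are vectors of degree $i$ in $F_i$, such that
\[ U_{i-1}=\partial(U_iX_{i,i-1}). \]
Thus, given the modules and maps, a flow is generated by its first matrix.
It has \emph{complexity} at most $c$ if the modules have dimension at most $c$ and all entries of the $U_i$ are in $\Str(j,c)$.
Its \emph{breadth} is $\max_i\rk U_i$, and its \emph{matrix} is $U_eX_{e,h}$.
For $i>l$ we have, by \eqref{eq:clear},
\begin{equation}\label{eq:span}
U_{i-1}X_{i-1,l}=\partial(U_iX_{i,l})\qquad\text{and so}\qquad \Sp_n(U_iX_{i,l})\subseteq\Sp_n(U_{i-1}X_{i-1,l}).
\end{equation}
Consequently, restricting a flow to a subinterval does not decrease the rank of its matrix, at any precision.

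\begin{lem}\label{lem:flow}
From $f\ge0$, $r\ge1$ and $c$ one can compute $\nu$ such that, for every flow of breadth at most $f$ and complexity at most $c$, if its matrix $M$ has $\rk M\ge r$, then $\rk_\nu M\ge r$.
\end{lem}
\begin{proof}
We argue for all $c$ at once, by induction on $f$ and then by downward induction on $r$.
The statement is vacuous for $r>f$, so let $1\le r\le f$.

Set $c^*=2^fc$.
Call a flow of complexity at most $c^*$ \emph{easy} if either its breadth is less than $f$, or its breadth is at most $f$ and its matrix has $\rk$ greater than $r$.
Restrictions of easy flows are easy.
By the induction hypotheses, we can compute $n_0\ge\nu(j,c^*)$ such that $\rk_n$ and $\rk$ agree on the matrices of easy flows for all $n\ge n_0$.
We set
\[ \lambda=2f+3,\qquad \nu=n_0+f\lambda. \]

\emph{A minimal counterexample.}
Suppose that the statement fails for a flow $U$ on $e\ge i\ge h$, and restrict it to a minimal interval on which it fails.
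We have $e>h$, since $\nu\ge\nu(j,c^*)$.
We claim that
\begin{equation}\label{eq:inner}
\text{if }e-1\ge h+1,\text{ then }\rk(U_{e-1}X_{e-1,h+1})>r.
\end{equation}
Indeed, by minimality $\Sp_\nu(U_eX_{e,h+1})$ has dimension at least $r$, and it is contained in $\Sp_\nu(U_{e-1}X_{e-1,h+1})$.
If the claim failed, these spaces would be equal.
Multiplying by $X_{h+1,h}$ and using minimality again would give $\rk_\nu(U_eX_{e,h})=\rk_\nu(U_{e-1}X_{e-1,h})\ge r$, a contradiction.

A \emph{defect} of value $s$ and precision $n$ is a flow $W$ on an interval $i\ge l\ge h$, with $i\le e$ and the same modules and maps as $U$, such that the rows of each $W_l$ are rational combinations of rows of $U_l$, and
\[ \rk_n(W_iX_{i,h})\le s<\rk(W_iX_{i,h}). \]
We will prove the following.
\begin{quote}
$(\star)$ If $n\ge n_0$ and there is a defect of value $s$, precision $n+\lambda$ and complexity at most $c'\le c^*$, then there is one of value $s-1$, precision $n$ and complexity at most $2c'$.
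\end{quote}
The flow $U$ is a defect of value $r-1$ and precision $\nu$.
So $r$ applications of $(\star)$ give a defect of value $-1$, which is absurd.
It remains to prove $(\star)$.
Let $W$ be the given defect, and write $M_l=W_lX_{l,h}$. By \eqref{eq:span}, $\rk M_l>s$ for all $l$.

\emph{Most steps are idle.}
Call the step from $l$ to $l-1$ \emph{idle} if $\rk_{n'}M_l=\rk_{n'}M_{l-1}$ for all $n'\ge n_0$.
We show that at most $\lambda$ steps are not idle.

Let $I$ be the possibly empty interval of indices $l$ with $\min(i,e-1)\ge l\ge h+1$.
Let $l_0$ be the largest index in $I$ with $\rk W_{l_0}=f$, if any.
On the part of $I$ above $l_0$, or on all of $I$ if there is no $l_0$, the flow $W$ has breadth less than $f$.
At $l_0$, the matrices $W_{l_0}$ and $U_{l_0}$ have the same span at all large precisions, since one span is contained in the other and $\rk U_{l_0}\le f$. Hence, by \eqref{eq:span} and \eqref{eq:inner},
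\[ \rk(W_{l_0}X_{l_0,h+1})=\rk(U_{l_0}X_{l_0,h+1})>r. \]
So $I$ splits into at most two intervals on which $W$ is easy, and at most three steps are not internal to one of them.

Consider one of these intervals, with least index $b$.
For $n'\ge n_0$, the spaces $\Sp_{n'}(W_lX_{l,b})$ increase as $l$ decreases, and their dimensions are at most $f$ and independent of $n'$.
So they are unchanged, for all such $n'$, at all but $f$ steps of the interval.
Multiplying by $X_{b,h}$ shows that the steps where they are unchanged are idle.
This gives the bound $2f+3$.

\emph{Descent.}
We move from $l=i$ towards $l=h$, maintaining $\rk_{n'}M_l\le s$.
Initially $n'=n+\lambda$, and $n'$ decreases by one at each step which is not idle, so it never falls below $n$.
Idle steps preserve the invariant.
At any other step there are two cases.
\begin{itemize}
\item If $\rk_{n'-1}M_l<s$, then the restriction of $W$ starting at $l$ is the required defect.
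\item Otherwise $\rk_{n'-1}M_l=\rk_{n'}M_l=s$. The columns of $M_l$ are homogeneous of positive degrees, since $l>h$ and $F_h$ is below $h$, so Lemma~\ref{lem:peel} applies.
In its first case, $\rk_{n'-1}M_{l-1}\le s$ by \eqref{eq:span}, and we continue.
In its second case, $\rk_{n'-1}(HM_l)=s-1$, whereas $\rk(HM_l)\ge\rk M_l-1>s-1$.
Then the flow generated by $HW_l$ is the required defect: each of its rows is a combination of at most two rows of $W$, so its complexity is at most $2c'$ by Lemma~\ref{lem:closure}.
\end{itemize}
We cannot reach $l=h$, since $\rk_{n'}W_h\le s<\rk W_h$ would contradict $n'\ge\nu(j,c^*)$. So the required defect is found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $M$ have at most $c$ columns, all homogeneous, and entries in $\Str(j+1,c)$.
By selecting rows which attain $\rk M$, we may assume that it has at most $c$ rows.
Multiply each column on the right by a power of $a_1$, so that all entries have the same degree $\ell\ge1$.
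This changes no rank, as $a_1$ is invertible in each $D_n$, and the entries stay in $\Str(j+1,c)$ by Lemma~\ref{lem:closure}.

Choose a stream for each entry.
For $e\ge1$, let $F_e$ be the direct sum of their modules in position $e$.
Let $F_0$ have one generator of degree $0$ for each column, and let the stream of each entry end in the generator of its column.
Let $U_\ell$ have one row for each row of $M$, namely the sum of the first vectors of the streams in that row.
This generates a flow with matrix $M$.
By \eqref{eq:clear}, the rows of $U_e$ are the vectors $\partial_u(wX_{\ell,e})$, with $w$ a row of $U_\ell$ and $|u|=\ell-e$, so their nonzero entries are buffers.
Thus complexity and breadth are at most $c^3$.
We take for $\nu(j+1,c)$ the largest precision given by Lemma~\ref{lem:flow} for these bounds and $r\le c$.
\end{proof}

\section{From trees to streams}\label{sect:trees}

We now show that the lowest-degree part of $S_t-S_{t'}$ lies in some $\Str(j,c)$, with $j$ and $c$ depending only on the widths of $t$ and $t'$ and on $m$.
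We will traverse the two term graphs by decreasing size of subtrees, whereas a stream proceeds by decreasing degree.
The first lemma converts one schedule into the other.

\subsection{Changing the schedule}

Let $V_0,\dots,V_N$ be homogeneous vectors in graded modules $G_0,\dots,G_N$ of dimension at most $c$, each sent to the next by a graded map.
The sequence is \emph{$(j,c)$-lazy} if $\partial_uV_i$ has entries in $\Str(j,c)$ whenever $i=0$ or $u$ is not clear in $V_{i-1}$.

\begin{lem}\label{lem:lazy}
In a $(j,c)$-lazy sequence, the entries of $V_N$ are in $\Str(j+c,c)$.
\end{lem}
\begin{proof}
We prove, by induction on $f$, that if each $V_i$ with $i<N$ has at most $f$ nonzero entries, then the entries of $V_N$ are in $\Str(j+f,c)$.
If $N=0$, this is part of laziness. If $N>0$ and $f=0$, all the vectors are zero.

Otherwise, let $\delta\ne0$ be an entry of $V_N$, of degree $\ell$.
By projecting $G_N$ and shifting all degrees, we may assume that $G_N=R$ and $V_N=\delta$.
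For $1\le e\le\ell$, let $i_e$ be the least $i$ such that $V_i$ is zero at all generators of degree greater than $e$. Let $i_0=N$.
Then $i_\ell\le\dots\le i_1\le i_0$.
Let $F_e$ be the summand of $G_{i_e}$ spanned by the generators of degree at most $e$.
The given maps, followed by projections, make the vectors $v_e=V_{i_e}\in F_e$ a stream for $\delta$.

We check that its buffers are in $\Str(j+f-1,c)$.
For $e=0$ they are constants, so let $e\ge1$ and $|u|=\ell-e$.
If $i_e=0$ or $u$ is not clear in $V_{i_e-1}$, laziness applies directly to $\partial_uV_{i_e}$.
Otherwise, let $i'<i_e$ be the first index at which $u$ is clear.
By \eqref{eq:clear}, the vectors $\partial_uV_i$, for $i'\le i\le i_e$, are linked by the given maps.
They form a $(j,c)$-lazy sequence: the first has entries in $\Str(j,c)$ by the choice of $i'$, and, if $w$ is not clear in $\partial_uV_{i-1}$, then $uw$ is not clear in $V_{i-1}$.
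For $i<i_e$, the vector $V_i$ has a nonzero entry at a generator of degree greater than $e$.
That entry is zero in $\partial_uV_i$, which has degree $e$.
So $\partial_uV_i$ has at most $f-1$ nonzero entries, and the induction hypothesis applies.
\end{proof}

\subsection{First differences}

To argue by induction on the width, we slightly generalise term graphs.

\begin{defi}
A \emph{system} is a finite set of states, containing a sink $\bot$, with a successor $z\cdot a$ for each state $z$ and letter $a$, and with functions $\eta$ into $\mathbb N$ and $\psi$ into $\Q$, such that
\[ \bot\cdot a=\bot,\qquad \eta(\bot)=\psi(\bot)=0,\qquad \eta(z\cdot a)<\eta(z)\ \text{ for }z\ne\bot. \]
It has \emph{type} $(k,c)$ if deleting $\bot$ and at most $c$ further states, called \emph{exceptional}, leaves a graph of width at most $k$.
\end{defi}

We set $S_z=\sum_u\psi(z\cdot u)\,u\in R$.
Two states $z,z'$ are \emph{$\ell$-alike} if both $\eta$ and $\psi$ agree on $z\cdot u$ and $z'\cdot u$ for all words $u$ with $|u|<\ell$.
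In this case, we denote by $\delta_\ell(z,z')$ the component of degree $\ell$ of $S_z-S_{z'}$.

\begin{prop}\label{prop:diff}
From $k$, $c$ and $m$ one can compute $j$ and $c'$ such that $\delta_\ell(p,q)\in\Str(j,c')$ for all $\ell$ and all $\ell$-alike states $p,q$ in a system of type $(k,c)$.
\end{prop}
\begin{proof}
The proof is by induction on $k$, for all $c$.
Call \emph{ordinary} the states which are neither exceptional nor $\bot$.
If $k=0$, no edge joins two ordinary states, so each $S_z$ has degree at most $2c$.
Then $\delta_\ell(p,q)$ is a combination of at most $m^{2c}$ words, and it lies in $\Str(1,m^{2c})$ by Lemma~\ref{lem:closure}.
Now let $k\ge1$.

\smallskip
\emph{Step 1: cuts.}
There are at most $2+cm$ ordinary states among $p$, $q$ and the successors of exceptional states.
For each of them, make a separate copy, called a \emph{strand}, of the states reachable from it through ordinary states only.
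The copy of the starting state is the \emph{root} of the strand.
Edges from exceptional to ordinary states are redirected to the corresponding roots, and so are $p$ and $q$ if ordinary.
Edges from a strand to exceptional states or to $\bot$ are kept, and $\eta$ and $\psi$ are copied.
This does not change $\eta$ or $\psi$ on any $p\cdot u$ or $q\cdot u$.
From now on, the states are those of the strands, the exceptional ones and $\bot$.
Each strand inherits an order witnessing width at most $k$, with its root first.

For $s\ge0$, let $A_s$ consist of the exceptional states with $\eta>s$ and, in each strand, of the shortest initial segment containing all its states with $\eta>s$.
Let $C_s$ consist of the states outside $A_s\cup\{\bot\}$ which are exceptional, or roots, or successors of states in $A_s$.
Set
\[ Q_s=A_s\cup C_s\cup\{\bot\},\qquad B_s=\{z\in A_s\mid\eta(z)\le s\},\qquad c_1=c+(2+cm)k. \]
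Then $|C_s|\le c_1$, the states in $C_s$ have $\eta\le s$, and $p,q\in Q_s$.
Moreover, $A_s\subseteq A_{s-1}$, $Q_s\subseteq Q_{s-1}$ and $C_0=\emptyset$.

We claim that \emph{the graph induced on $B_s$ has width at most $k-1$}.
It contains only ordinary states and there are no edges between strands, so it suffices to consider one strand.
Let $z\in B_s$, let $I$ be the initial segment of the strand ending in $z$, and let $z'$ be the last state of the strand in $A_s$.
Then $\eta(z')>s$, so $z'\notin I$.
A path from the root to $z'$ leaves $I$, and all its states have $\eta>s$.
So one of the at most $k$ states of the strand outside $I$ with a predecessor in $I$ is not in $B_s$. This proves the claim.

\smallskip
\emph{Step 2: a graded module for each cut.}
Let $\varepsilon(z,z')$ be the largest $e\le\ell$ such that $z$ and $z'$ are $e$-alike. We have
\[ \varepsilon(z,z'')\ge\min\{\varepsilon(z,z'),\varepsilon(z',z'')\},\qquad \varepsilon(z\cdot a,z'\cdot a)\ge\varepsilon(z,z')-1. \]
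Let $G_s$ be the free left $R$-module on $C_s\cup\{\one\}$. For $z\in Q_s$, define $\ang z_s\in G_s$ by
\[ \ang\bot_s=0,\qquad \ang x_s=x\ \ (x\in C_s),\qquad \ang z_s=\psi(z)\one+\sum_aa\,\ang{z\cdot a}_s\ \ (z\in A_s). \]
Order $Q_s$ linearly by increasing $\eta$, putting states of $A_s$ before states of $C_s$ in case of ties, and write $\prec$ for this order.
For $x\in C_s$, choose $\hat x\prec x$ maximising $\varepsilon(x,\hat x)$; there is a candidate, since $\bot\prec x$. Set
\[ [x]=x-\ang{\hat x}_s,\qquad \deg[x]=\varepsilon(x,\hat x),\qquad\deg\one=0. \]
The vector $\ang{\hat x}_s$ involves only $\one$ and states preceding $x$.
So $\one$ and the vectors $[x]$ form a basis, which we take as the generators of the graded module $G_s$.
For all $z,z'\in Q_s$,
\begin{equation}\label{eq:order}
\ang z_s-\ang{z'}_s\text{ has no nonzero component of degree less than }\varepsilon(z,z').
\end{equation}
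We prove this by induction on the $\prec$-larger of the two states.
We may assume $z'\prec z$ and $\varepsilon(z,z')>0$, so that $\eta$ and $\psi$ agree on $z$ and $z'$.
\begin{itemize}
\item If $z\in A_s$, then $z'\in A_s$, by the way ties are broken. The difference is $\sum_aa(\ang{z\cdot a}_s-\ang{z'\cdot a}_s)$, and the induction hypothesis applies to each summand.
\item If $z\in C_s$, the difference is $[z]+(\ang{\hat z}_s-\ang{z'}_s)$. By the choice of $\hat z$ we have $\varepsilon(z,\hat z)\ge\varepsilon(z,z')$, hence also $\varepsilon(\hat z,z')\ge\varepsilon(z,z')$, and the induction hypothesis applies to $\hat z$ and $z'$.
\end{itemize}

For $e\le\varepsilon(z,z')$, let $v_s(z,z';e)$ be the component of degree $e$ of $\ang z_s-\ang{z'}_s$.
The linear map $G_s\to G_{s-1}$ with $\one\mapsto\one$ and $x\mapsto\ang x_{s-1}$ sends each $\ang z_s$ to $\ang z_{s-1}$.
By \eqref{eq:order}, the image of $[x]$ has no component of degree less than $\deg[x]$.
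Keeping only the component of degree $\deg[x]$ defines a graded map $T_s\colon G_s\to G_{s-1}$, and, again by \eqref{eq:order},
\[ v_s(z,z';e)\,T_s=v_{s-1}(z,z';e). \]

\smallskip
\emph{Step 3: pairs of small states.}
Let $z,z'\in Q_s$ have $\eta\le s$, and let $e\le\varepsilon(z,z')$.
We show that each nonzero entry of $v_s(z,z';e)$ is covered by the induction hypothesis.

On $B_s\cup C_s\cup\{\bot\}$, define new successors $w*a$ and vectors $\mu(w)$ by recursion on $\prec$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
w*a=w\cdot a, & \mu(w)=\psi(w)\one, & \text{if }w\notin C_s,\\[.5ex]
w*a=\hat w*a, & \mu(w)=[w]+\mu(\hat w), & \text{if }w\in C_s.
\end{array}
\]
Then $\ang w_s=\mu(w)+\sum_aa\,\ang{w*a}_s$, and $\eta(w*a)<\eta(w)$ for $w\ne\bot$.
Fix a generator $g$ of $G_s$, and let $\psi_g(w)\in\Q$ be the entry of $\mu(w)$ at $g$.
With $*$, $\eta$ and $\psi_g$ we obtain a system, which has type $(k-1,c_1)$ by Step~1.
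The polynomial of a state $w$ in this system is the entry of $\ang w_s$ at $g$.

Set $e'=e-\deg g$, and assume $e'\ge0$, since otherwise the entry of $v_s(z,z';e)$ at $g$ is zero.
By \eqref{eq:order}, $\psi_g$ agrees on $z*u$ and $z'*u$ for $|u|<e'$.
Furthermore, $\eta(z*u)=\eta(z'*u)$ for $|u|<\varepsilon(z,z')$, by the same induction as for \eqref{eq:order}.
Indeed, in its first case both states keep their successors.
In its second case, $z$ and $\hat z$ have the same new successors, and they have the same $\eta$ because $\varepsilon(z,\hat z)>0$.
Therefore, $z$ and $z'$ are $e'$-alike in the new system, and the entry of $v_s(z,z';e)$ at $g$ is their $\delta_{e'}$ in that system.

So we can compute $j_1$ and $c_2\ge c_1+1$ such that all these entries are in $\Str(j_1,c_2)$.

\smallskip
\emph{Step 4: laziness.}
Let $s^*$ be the largest value of $\eta$, and set $V_s=v_s(p,q;\ell)$.
The vectors $V_{s^*},\dots,V_0$ are linked by the maps $T_s$, and $V_0=\delta_\ell(p,q)\one$.
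By Lemma~\ref{lem:lazy}, it suffices to show that they form, in this order, a $(j_1,c_2)$-lazy sequence.

If $|u|\ge\ell$, the entries of $\partial_uV_s$ are constants, so assume $|u|<\ell$.
Then $\eta(p\cdot u')=\eta(q\cdot u')$ for all prefixes $u'$ of $u$.
For $z,z'\in A_s$ and $1\le e\le\varepsilon(z,z')$, we have
\[ v_s(z,z';e)=\sum_aa\,v_s(z\cdot a,z'\cdot a;e-1). \]
Hence, if $\eta(p\cdot u')>s$ for all proper prefixes $u'$ of $u$, then
\begin{equation}\label{eq:quot}
u\text{ is clear in }V_s\qquad\text{and}\qquad\partial_uV_s=v_s(p\cdot u,\,q\cdot u;\,\ell-|u|).
\end{equation}
Now suppose that $s=s^*$ or that $u$ is not clear in $V_{s+1}$.
Then some prefix $w$ of $u$ has $\eta(p\cdot w)\le s$.
In the first case, the empty prefix does.
In the second, by \eqref{eq:quot}, some proper prefix leads to a state with $\eta\le s+1$, and we take the next prefix.
For the shortest such $w$, \eqref{eq:quot} and Step~3 show that $\partial_wV_s$ has entries in $\Str(j_1,c_2)$.
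By Lemma~\ref{lem:closure}, so does $\partial_uV_s$.
\end{proof}

We can now prove the separation theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $j$ and $c'$ from Proposition~\ref{prop:diff} for type $(k,0)$, and set $d=2^{\nu(j,c')}$.
Let $t\ne t'$ have width at most $k$.
Form the disjoint union of term graphs witnessing this, with nodes $p$ and $q$ unfolding to $t$ and $t'$, and send missing successors to $\bot$.
For a node unfolding to a tree $t''$, let $\eta$ be $|t''|$ and let $\psi$ be $\psi(t'')$.
This is a system of type $(k,0)$ with $S_p=S_t$ and $S_q=S_{t'}$.

Let $\ell$ be the least degree occurring in the nonzero polynomial $S_t-S_{t'}$.
Since $\psi$ determines $\eta$, the states $p$ and $q$ are $\ell$-alike.
So $\delta_\ell(p,q)$ is a nonzero element of $\Str(j,c')$.
By Theorem~\ref{thm:exact}, applied to a $1\times1$ matrix, it is nonzero at generic $d\times d$ matrices.
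Its value is the part of degree $\ell$ of $S_t(\mathbf A)-S_{t'}(\mathbf A)$, whence $\val_d(t)\ne\val_d(t')$.
\end{proof}

\section{Related work}\label{sect:related}

Equivalence is known to be decidable for deterministic top-down tree transducers \cite{Esi80}, for MSO-definable tree transductions \cite{EM06}, for separated non-nested transducers \cite{MS19}, and for top-down tree-to-string transducers and the macro tree transducers which reduce to them \cite{SMK18}.
In all these classes the output has at most exponential size, so none of them contains the program in the introduction.

The closest work is \cite{SMK18}.
The use of polynomial ideals as inductive invariants in Proposition~\ref{prop:reg} is theirs; see also \cite{BDSW17}.
The view of finite consistent sets as regular derivations is from \cite{Dag21}.
Combining Hilbert's basis theorem with a matrix representation of words goes back to the proofs of Ehrenfeucht's conjecture \cite{AL85,Gub86}.
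Corollary~\ref{cor:linear} supplies such a representation for substitutions, so the same argument shows that every system of equations in finitely many unknowns over a finitely generated monoid of substitutions is equivalent to a finite subsystem.
Boiret, Pi\'orkowski and Schmude \cite{BPS18} showed that adding substitution of polynomials to polynomial register automata makes equivalence undecidable, which obstructs the direct extension of \cite{SMK18} to macro tree transducers.
We avoid this obstacle by using only affine maps, at the price of having to prove Theorem~\ref{thm:sep}.
At higher types, Xiao and Sun \cite{XS26} recently proved that tree equivalence of recursion schemes is undecidable.

Theorem~\ref{thm:exact} is related to noncommutative identity testing, where one asks how large matrices must be to detect a nonzero polynomial.
Known bounds depend on the degree \cite{BW05} or on the number of monomials \cite{AJMR19}, and both are unbounded here.
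Homogeneous algebraic branching programs \cite{Nis91} of width $c$ compute elements of $\Str(1,c)$, so for them we obtain a bound depending on the width alone.

Some ingredients of the proof adapt ideas from other settings.
Lemma~\ref{lem:peel} compresses a derivative between a kernel and a cokernel, as is done for linear pencils in work on the free field \cite{MSY23}.
Skipping long stretches on which a rank is constant, as in Lemma~\ref{lem:flow}, is in the spirit of Simon's factorisation forests \cite{Sim90}.
Replacing a state by another which agrees with it up to a greater depth, as in Proposition~\ref{prop:diff}, is a basic move in equivalence proofs for deterministic pushdown automata \cite{Sen01,Jan14}.

\section{Conclusion}\label{sect:conclu}

We have shown that trees of bounded width are determined by a linear evaluation of bounded dimension.
For transducers producing such trees, equivalence becomes a finite set of polynomial judgements, each of which has either a regular derivation or a finite counterexample.
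This decides equivalence in the presence of arbitrary copying between global registers.

Two questions remain.
The first is Engelfriet's problem for unbounded width.
By Example~\ref{ex:limit}, no evaluation $\val_d$ separates all outputs.
It would be enough, however, to compute from two inequivalent transducers a size at which they differ on \emph{some} input.
The second is complexity: our bound on $d$ comes from nested inductions, and we have made no attempt to optimise it.

\end{document}
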